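\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repmodule}{Theorem \ref{thm:module}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pd}{\partial}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{The size of minimal genus slice surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a surface realizing the slice genus of a knot cannot, in general, be drawn with size polynomial in the crossing number. For each $k$ we construct a knot with $O(k^5)$ crossings and slice genus $4k$, all of whose minimal genus surfaces in the four-ball have size exponential in $k$. Size may be measured by triangles, by Reidemeister and Morse moves, or by ribbon singularities, and the bound holds for every position of the knot. The proof uses signature invariants to force the Alexander module of a minimal genus surface to carry out repeated squaring.
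\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Surfaces in the four-ball bounded by a knot have been studied since the work of Fox and Milnor \cite{FM}. The least genus of such a surface is the \emph{slice genus} $g_4(K)$, and sixty years later no algorithm is known to compute it, or even to decide whether it vanishes \cite{Man}. In practice, upper bounds are found by searching through sequences of moves on diagrams, often by computer \cite{DHJM,GHMR}. One would like to know how long these sequences need to be.

In dimension three, the corresponding question is well understood. Hass and Lagarias \cite{HL} showed that a polygon in $\R^3$ with $n$ edges bounds an oriented surface with at most $7n^2$ triangles. Minimizing the genus can be far more expensive: Hass, Snoeyink, and Thurston \cite{HST} found unknotted polygons whose spanning disks all require exponentially many triangles. Their examples are awkward positions of the simplest knot, and the difficulty disappears in the four-ball, since a diagram of the unknot can be trivialized by polynomially many Reidemeister moves \cite{Lac}.

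Much less is known in dimension four. De Mesmay, Rieck, Sedgwick, and Tancer \cite{dMRST} proved that computing the four-ball Euler characteristic of a link is NP-hard, but this does not prevent optimal surfaces from being small. Freedman and Krushkal \cite{FK} gave exponential lower bounds for the complexity of embeddings of certain $n$--complexes in $\R^{2n}$. We address the following problem, for which we know of no earlier superpolynomial lower bound.

\begin{question}\label{q:poly}
Does every knot $K$ bound a surface of genus $g_4(K)$ in $B^4$ with a diagram whose size is polynomial in the crossing number $c(K)$?
\end{question}

A \emph{slice surface} for an oriented knot $K$ is a compact, connected, oriented, locally flat surface $F\subset B^4$ with $\pd F=K$. We reserve $g_4$ for the minimum genus among smooth slice surfaces, and write $g_4^{\rm top}$ for the minimum among all of them. The next definition lets us treat several kinds of diagrams at once.

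\begin{definition}
The \emph{Wirtinger size} $w(F)$ is the infimum of those $n$ for which $\pi_1(B^4\setminus F)$ has a presentation with generators $\mu_1,\dots,\mu_n$ such that
\begin{enumerate}
\item each $\mu_i$ is a positively oriented meridian,
\item each relation has the form $\mu_l=\mu_j\mu_i\mu_j^{-1}$, and
\item some subset of the $\mu_i$ generates the image of $\pi_1(S^3\setminus K)$.
\end{enumerate}
\end{definition}

Note that $w(F)$ does not refer to a chosen diagram of $K$. Our main result answers Question \ref{q:poly} in the negative.

\begin{theorem}\label{thm:main}
There are knots $K_k$, $k\geq1$, with $c(K_k)=O(k^5)$ and $g_4(K_k)=g_4^{\rm top}(K_k)=4k$, such that every slice surface $F$ of genus $4k$ for $K_k$ satisfies $w(F)\geq 2^{k/2-2}$.
\end{theorem}

The usual descriptions of a surface all yield Wirtinger presentations, and we obtain the following.

\begin{corollary}\label{cor:main}
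Let $F$ be a minimal genus slice surface for $K_k$.
\begin{enumerate}
\item A movie for $F$, leading from the empty diagram to any diagram of $K_k$, has at least $2^{k/2-2}$ Reidemeister and Morse moves.
\item If $F$ is a polyhedral surface in $\R^3\times[0,\infty)$, then it has at least $2^{k/6-1}$ triangles.
\item If $F$ is obtained from a ribbon-immersed surface in $S^3$, then that surface has at least $2^{k/2-2}-1$ ribbon singularities.
\end{enumerate}
\end{corollary}

In contrast to the examples of \cite{HST}, these are properties of the knot type. They come from a very large integer in the Alexander module of $F$. Let $\Delta=t^2-3t+1$, and let $\ell_m$ denote the $m$th Lucas number.

\begin{theorem}\label{thm:module}
Let $F$ be a slice surface of genus $g\leq 4k$ for $K_k$, and let $I$ be the image of the integral Alexander module of $K_k$ in the rational Alexander module of $F$. Then $g=4k$, and
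\[0\neq \Delta I\subset \ell_{2^k-1}\,I.\]
\end{theorem}

The idea is as follows. We tie a knot $J$ into one pair of strands of a ribbon knot and the mirror image of $J$ into another. If $J$ has large signatures, then the curves encircling the two pairs must be parallel vectors in the Alexander module of any surface of small genus. As in von Staudt's classical constructions, parallel lines can be used to multiply, and we arrange $k$ successive squarings. To build a smooth surface meeting all of these conditions, we repeatedly join two parallel bundles of tubes end to end. Each step doubles the length of the bundle in $B^4$ while adding little to the picture in $S^3$.

\begin{remark}
The use of signatures and linking forms to bound the slice genus goes back to Gilmer \cite{Gil}, building on work of Casson and Gordon. We use the $L^2$--methods of \cite{COT,ChaOrr,Cha1}, which were applied to the slice genus by Cha, Miller, and Powell \cite{CMP}. Separating companion knots by different primes is a device from \cite{Cha1}, and the effect of the choice of satellite curve on concordance was studied by Franklin \cite{Fra}. Repeated doubling is also the source of exponential growth in \cite{FK}.
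\end{remark}

Theorem \ref{thm:main} does not decide whether $g_4$ is computable. Nor does it rule out short certificates of other kinds, such as abstract triangulations of the surface exterior. In addition, the genus of our examples grows with $k$, so the following remains open.

\begin{question}
Does every smoothly slice knot $K$ bound a disk whose Wirtinger size is polynomial in $c(K)$?
\end{question}

\subsection*{Organization}\

Section \ref{sec:prelims} collects what we need about Alexander modules, diagrams, and signatures. In Section \ref{sec:ladders}, we introduce ladders and the splicing operation, and in Section \ref{sec:exist} we use them to construct the knots $K_k$ and their surfaces. Section \ref{sec:module} contains the proof of Theorem \ref{thm:module}, and in Section \ref{sec:size} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Preliminaries}\label{sec:prelims}

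We write $E(\cdot)$ for the exterior of a knot or surface, recalling that locally flat surfaces have normal bundles \cite{FQ}, and $M_K$ for zero-surgery on $K$. Let $\Lambda_\Z=\Z[t^{\pm1}]$ and $\Lambda=\Q[t^{\pm1}]$. Set $\Oo=\Lambda_\Z/(\Delta)$ and $\F=\Lambda/(\Delta)$. We identify $\F$ with $\Q(\sqrt5)$ by sending $t$ to $\tau=\varphi^2$, where $\varphi=(1+\sqrt5)/2$. Note that $\varphi=\tau-1$ lies in $\Oo$.

\subsection{Alexander modules}\

If $Z$ is a knot or a slice surface, let $A_\Z(Z)=H_1(E(Z);\Lambda_\Z)$ and $A(Z)=A_\Z(Z)\otimes\Q$. Since $H_1(E(Z))\cong\Z$, multiplication by $1-t$ is an automorphism of $A_\Z(Z)$, and $A(Z)$ is a torsion $\Lambda$--module.

We may identify $A_\Z(Z)$ with $G'/G''$, where $G=\pi_1(E(Z))$ and $t$ acts as conjugation by a fixed meridian $\mu$. For any other meridian $\mu'$, let $[\mu']$ be the class of $\mu'\mu^{-1}$. If $\gamma\in G'$ has class $a$, then
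\begin{equation}\label{eq:conj}
[\gamma\mu\gamma^{-1}]=(1-t)a\qquad\text{and}\qquad[\mu\mu'\mu^{-1}]=t[\mu'].
\end{equation}

The module $A(K)$ of a knot carries the nonsingular Blanchfield form $\operatorname{Bl}$, with values in $\Q(t)/\Lambda$. We need a version of a standard genus bound.

\begin{lemma}\label{lem:blanchfield}
Suppose that $A(K)$ is annihilated by a power of $\Delta$. Let $F$ be a slice surface of genus $g$, and let $P$ be the kernel of $A(K)\to A(F)$. Then $P/(P\cap P^\perp)$ can be generated by $2g$ elements.
\end{lemma}

\begin{proof}
Write $E=E(F)$, and use coefficients in the localization of $\Lambda$ at $(\Delta)$. This changes neither $A(K)$ nor $P$. Since $t-1$ is a unit, $F\times S^1$ and its boundary are acyclic, so $H_1(\pd E)=A(K)$ and $P$ is the image of $\pd\colon H_2(E,\pd E)\to H_1(\pd E)$. The modules $H_1(E)$ and $H_1(E,\pd E)$ are torsion and $\chi(E)=2g$. By duality, $H_2(E,\pd E)$ has rank $2g$.

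Let $x,y\in H_2(E,\pd E)$, and choose $f\neq0$ so that $fx$ is the image of some $\widehat x\in H_2(E)$. The usual formula for the linking form of a boundary expresses $\operatorname{Bl}(\pd x,\pd y)$ as $\pm f^{-1}(\widehat x\cdot y)$. If $x$ is torsion, we may take $\widehat x=0$, so $\pd x\in P^\perp$. Thus $P/(P\cap P^\perp)$ is a quotient of a free module of rank $2g$.
\end{proof}

\subsection{Diagrams of slice surfaces}\

\begin{lemma}\label{lem:diagrams}
If $F$ has a movie with $m$ moves, then $w(F)\leq m$. If $F$ is polyhedral with $m$ triangles, then $w(F)\leq m^3$. If $F$ comes from a ribbon immersion with $m$ singularities, then $w(F)\leq m+1$.
\end{lemma}

\begin{proof}
Project $F\subset\R^3\times[0,\infty)$ along a generic direction in $\R^3$, and cut it along the lower preimages of the double curves. The Wirtinger presentation has one generator for each resulting sheet \cite{CS}. The sheets meeting $K$ give the images of the Wirtinger generators of $K$, so $w(F)$ is at most the number of sheets.

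In a movie, at most one new sheet begins at each move. In the polyhedral case, after a small perturbation the projections of two triangles meet in at most a segment, so each triangle is cut into at most $m^2$ pieces.

The standard presentation of a ribbon surface group has a conjugation relation for each singularity, and a generator for each component of the surface cut along the $m$ properly embedded double arcs. There are at most $m+1$ components. In this case $\pi_1(S^3\setminus K)$ surjects, so condition (3) is automatic.
\end{proof}

\subsection{Signature invariants}\

For a closed oriented 3--manifold $M$ and a homomorphism $\psi\colon\pi_1(M)\to\Gamma$, let $\rho(M,\psi)$ be the von Neumann $\rho$--invariant. For a knot $J$ with Levine--Tristram signature function $\sigma_J$, set
\[\rho_d(J)=\frac1d\sum_{\omega^d=1}\sigma_J(\omega).\]
In particular, $\rho_1(J)=0$. We use the following known results.

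\begin{theorem}\label{thm:rho}
Let $\Gamma=Q\rtimes\Z$, where $Q$ is a finite abelian $p$--group.
\begin{enumerate}
\item \cite{COT} If $M$ bounds a compact oriented topological 4--manifold $W$ over which $\psi$ extends, then $\rho(M,\psi)=\sign^{(2)}_\Gamma(W)-\sign(W)$, and $|\sign^{(2)}_\Gamma(W)|\leq b_2^{(2)}(W;\Gamma)$.
\item \cite{ChaOrr}, \cite[Theorem 3.11]{Cha1} For such a manifold $W$, we have $b_2^{(2)}(W;\Gamma)\leq\dim H_2(W;\Z/p)$.
\item \cite{Cha2} There is a universal constant $C_0$ such that $|\rho(M_R,\psi)|\leq C_0\,c(R)$ for every knot $R$ and every $\psi$.
\item \cite[Lemma 2.3]{CHL}, \cite{ChaOrr} Let $K$ be obtained from $R$ by satellite operations with companions $J_i$ along the components $\eta_i$ of an unlink, each having linking number zero with $R$. Suppose that $\psi\colon\pi_1(M_K)\to\Gamma$ lifts the abelianization. Then $\psi$ factors through some $\psi_0\colon\pi_1(M_R)\to\Gamma$, and
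\[\rho(M_K,\psi)=\rho(M_R,\psi_0)+\sum_i\rho_{d_i}(J_i),\]
where $d_i$ is the order of $\psi_0(\eta_i)$.
\end{enumerate}
\end{theorem}

In the setting of (4), the standard degree one map $E(K)\to E(R)$ also identifies the integral Alexander modules and Blanchfield forms of $K$ and $R$.

\begin{lemma}\label{lem:rhobound}
Let $F$ be a slice surface of genus $g$ for $K$, and let $Q$ be a quotient module of $A_\Z(F)$ which is a finite $p$--group. Then the induced map $\psi\colon\pi_1(M_K)\to Q\rtimes\Z$ satisfies $|\rho(M_K,\psi)|\leq4g$.
\end{lemma}

\begin{proof}
Trivialize the normal circle bundle $F\times S^1$ so that curves in $F\times\{1\}$ are null-homologous in $E(F)$. These curves commute with a meridian, so their classes in $A_\Z(F)$ are killed by $1-t$ and hence vanish. Let $H$ be a handlebody with $\pd H=F\cup D^2$, and let $W=E(F)\cup_{F\times S^1}(H\times S^1)$. Then $\pd W=M_K$, and $\psi$ extends over $W$. Moreover, $H_1(M_K)\to H_1(W)$ is an isomorphism and $\chi(W)=2g$, so $b_2(W)=2g$ over every field. Now apply parts (1) and (2) of Theorem \ref{thm:rho}.
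\end{proof}

For a prime $p\geq5$, let $J_p=T_{p,1}\#-T$, where $T$ is a trefoil and $T_{p,1}$ is its $(p,1)$--cable. Note that $c(J_p)=O(p^2)$.

\begin{lemma}\label{lem:primes}
We have $|\rho_p(J_p)|\geq1$. If $d$ is a power of a prime other than $p$, then $\rho_d(J_p)=0$.
\end{lemma}

\begin{proof}
By Litherland's formula \cite{Lit}, $\sigma_{J_p}(\omega)=\sigma_T(\omega^p)-\sigma_T(\omega)$ whenever $\omega$ has prime power order. If $p\nmid d$, then $\omega\mapsto\omega^p$ permutes the $d$th roots of unity, proving the second claim. Also, $\rho_p(J_p)=-\rho_p(T)$. The function $\sigma_T$ is constant and equal to $\pm2$ on the arc $\pi/3<\arg\omega<5\pi/3$, and vanishes off its closure. This arc contains at least half of the $p$th roots of unity.
\end{proof}

\section{Rungs and ladders}\label{sec:ladders}

In this section, we describe product regions along which a surface can be knotted without changing its genus. Surfaces here and in the next section are smooth and oriented, but need not be connected. Let $B=[-2,2]\times[-1,1]^2$, with coordinates $(x,y,z)$, and let $\beta=\{\pm1\}\times\{0\}\times[-1,1]$.

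\begin{definition}
A \emph{rung} for an oriented link $L$ is an embedded copy of $B$ in $S^3$ that meets $L$ in $\beta$, with the two strands oppositely oriented. Its \emph{belt} is the curve $\pd B\cap\{z=0\}$.

A \emph{ladder} for a properly embedded surface $\Sigma\subset B^4$ is an embedded copy of $B\times[0,1]$ that meets $S^3$ in $B\times\{0,1\}$ and meets $\Sigma$ in $\beta\times[0,1]$, such that the \emph{initial end} $B\times\{0\}$ and the \emph{terminal end} $B\times\{1\}$ are rungs for $\pd\Sigma$.
\end{definition}

To \emph{tie} a knot $J$ into a rung is to replace $\beta$ by the tangle $\beta_J$ consisting of two zero-framed parallel copies of an arc knotted in $J$. This is the satellite operation along the belt with companion $J$. To tie $J$ into a ladder is to replace $\beta\times[0,1]$ by $\beta_J\times[0,1]$. The two ends of a ladder receive opposite orientations from $S^3$, so we have the following.

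\begin{lemma}\label{lem:tie}
Tying $J$ into a ladder preserves the diffeomorphism type of $\Sigma$. Up to string orientations, its effect on $\pd\Sigma$ is to tie $J$ into one end and the mirror image of $J$ into the other.
\end{lemma}

Attaching bands to $\pd\Sigma$ produces a new surface in the union of $B^4$ with an exterior collar. A ladder whose ends miss the bands extends through the collar as a product. Bands can also be used to join two ladders.

\begin{lemma}\label{lem:splice}
Let $\Ll$ and $\Ll'$ be disjoint ladders for $\Sigma$. Let $\delta\subset S^3\setminus\pd\Sigma$ be an arc from the terminal end of $\Ll$ to the initial end of $\Ll'$, otherwise missing the ends of both. We can attach two oriented bands along $\delta$, each joining two strands with the same $x$--coordinate, so that the resulting surface has a ladder from the initial end of $\Ll$ to the terminal end of $\Ll'$. This ladder lies in the union of $\Ll$, $\Ll'$, and the collar over a neighborhood of $\delta$ and the two joined rungs. It respects the $x$--coordinates at its ends.
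\end{lemma}

\begin{proof}
Thicken $\delta$, together with the two rungs, to an embedded box $[-2,2]\times[-1,4]\times[-1,1]$. We require the first rung to be the part with $y\in[-1,1]$ and the second to be the part with $y\in[2,4]$, allowing ourselves to reverse the $y$-- or $z$--coordinate of $\Ll'$. These reflections preserve $(B,\beta)$. Choose the sign of $z$ so that strands with the same $x$--coordinate are oppositely oriented. Then choose the sign of $y$ so that the two rungs induce the same orientation on $S^3$, which is the condition for the box to exist.

Attach the bands $\{\pm1\}\times[0,3]\times[-\epsilon,\epsilon]$, and let $s\in[0,1]$ be the collar coordinate. Over the box, the new part of the surface is $\{\pm1\}\times\Omega$, where $\Omega$ is a saddle in $(y,z,s)$--space. This saddle meets $\{z=0\}$ in an arch joining $(0,0,0)$ to $(3,0,0)$. The arch has a neighborhood $[-1,1]^2\times[0,1]$ that meets $\Omega$ in $\{0\}\times[-1,1]\times[0,1]$, and we flare it at the ends so that it meets $\{s=0\}$ in the cross-sections of the two rungs. The product of this neighborhood with $[-2,2]$, together with $\Ll$ and $\Ll'$, is the required ladder.
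\end{proof}

We call this operation \emph{splicing} $\Ll$ to $\Ll'$ along $\delta$.

\section{Construction of the examples}\label{sec:exist}

Fix $k\geq1$. We begin with a ribbon knot, pull fingers out of it to meet the ends of a system of ladders, and then tie knots into the ladders.

\subsection{The base knot}\

For $r=1,2$, let $\Theta$ be the companion matrix of $\Delta^r$. Since $\Delta(1)=-1$, the matrix $C=(1-\Theta)^{-1}$ is integral and unimodular. As $C-\Theta C=1$, the matrix
\[\mathsf V=\begin{pmatrix}0&C\\(\Theta C)^T&0\end{pmatrix}\]
is a Seifert matrix. Realize it by a disk with bands $a_1,\dots,a_{2r},b_1,\dots,b_{2r}$, in such a way that the disk and the $a$--bands lie in a plane. Let $R_r$ be the boundary knot. Cutting the $b$--bands yields an unlink of $2r+1$ components. Hence $R_r$ is ribbon, and it remains ribbon if knots are tied into the $b$--bands.

The module $A_\Z(R_r)$ is generated by the curves encircling the bands, with presentation matrix
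\[t\mathsf V-\mathsf V^T=\begin{pmatrix}0&(t-\Theta)C\\C^T(t\Theta^T-1)&0\end{pmatrix}.\]
A companion matrix is conjugate over $\Z$ to its transpose, and $\Delta$ is reciprocal, so each nonzero block presents $\Lambda_\Z/(\Delta^r)$. The Blanchfield form is given by a scalar multiple of the inverse matrix \cite{FP}, so it vanishes on each of the two summands.

Let $R$ be the connected sum of $R_2$ and $6k+1$ copies of $R_1$. Choose disjoint rungs around its $12k+6$ $b$--bands, and call these the \emph{band rungs}. Then $c(R)=O(k)$, and
\begin{equation}\label{eq:split}
A_\Z(R)=S\oplus S^*,\qquad S=\big(\Lambda_\Z/(\Delta^2)\big)e\oplus\Oo^{6k+1}.
\end{equation}
Here $S^*$ is generated by the belts of the band rungs, and $\operatorname{Bl}$ vanishes on each of $S$ and $S^*$.

Place $R$ and its band rungs in a ball $B_0\subset S^3$. Choose a second ball $B_1$, disjoint from $B_0$ and containing the base point, and fix a meridian $\mu$ of $R$.

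\subsection{Doubling a ladder}\

We will place circles in $B_1$ that bound disjoint disks in $B_1$. A rung between two of the circles is \emph{standard} if it meets the union of the disks exactly in the two rectangles $\{1\leq|x|\leq2,\ y=0\}$.

First, we fix a \emph{pattern} in the interior of the model $B$, treating these two rectangles as parts of disks. The pattern consists of four oriented circles $C_1,\dots,C_4$, bounding disjoint disks that miss the rectangles, together with ten disjoint standard rungs:
\begin{enumerate}
\item eight rungs, one from each $C_j$ to each strand of $\beta$,
\item a rung with $C_1$ at $x=-1$ and $C_2$ at $x=1$, and
\item a rung with $C_3$ at $x=-1$ and $C_4$ at $x=1$.
\end{enumerate}
To construct it, choose the ten rungs to be small affine boxes. Then extend three thin tongues from each of four small disks to the appropriate boxes, adding half twists as the orientations require. We take the pattern to be polyhedral, with connected complement in $B$.

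We now construct surfaces $\Sigma_0,\dots,\Sigma_k$. The surface $\Sigma_i$ will have pairwise disjoint ladders, of which $8i$ are \emph{fixed} and one, $\Ll_i$, is \emph{active}. All of their ends will be standard rungs in $B_1$. The initial end of $\Ll_i$ will join circles $X_i^1,X_i^2$ and its terminal end will join circles $Y_i^1,Y_i^2$, with superscript $1$ at $x=-1$.

To begin, take two circles $X_0^1,X_0^2$ bounding disjoint disks in $B_1$, and set $Y_0^j=X_0^j$. Let $\Sigma_0$ consist of these disks, pushed into a collar over $B_1$, and a slice disk for $R$ in a collar over $B_0$. Choose a standard rung between the circles. Near it, $\Sigma_0$ is the product of $\{(\pm1,0)\}$ with a region of the $(z,s)$--half-plane, where $s$ is the collar coordinate. Let $\Ll_0$ be the product of $[-2,2]\times[-1,1]$ with a U-shaped strip in this region.

Given $\Sigma_{i-1}$, insert the product of the pattern with $[0,1]$ into $\Ll_{i-1}$. This adds four annuli to the surface and replaces $\Ll_{i-1}$ by ten thinner ladders. Name the new circles as follows.
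\[
\begin{array}{c|cccc}
&C_1&C_2&C_3&C_4\\\hline
\text{initial end}&X_i^1&X_i^2&V_i^1&V_i^2\\
\text{terminal end}&U_i^1&U_i^2&Y_i^1&Y_i^2
\end{array}
\]
Declare the eight ladders of type (1) to be fixed. For $j,l\in\{1,2\}$, their initial and terminal ends join the pairs
\begin{equation}\label{eq:ends}
(X_i^j,X_{i-1}^l)\ \text{ and }\ (U_i^j,Y_{i-1}^l),
\qquad\text{or}\qquad
(V_i^j,X_{i-1}^l)\ \text{ and }\ (Y_i^j,Y_{i-1}^l).
\end{equation}
Splice the ladder of type (2) to the ladder of type (3), along an arc $\delta_i$ that misses the disks, the earlier bands, and the other rungs. We choose $\delta_i$ so that, when traversed from the $V_i^j$ to the $U_i^j$ and closed up in $B_1$, it represents $\mu\in\pi_1(S^3\setminus R)$. Splicing attaches a band from $U_i^j$ to $V_i^j$ for $j=1,2$, and produces $\Sigma_i$ and $\Ll_i$.

\subsection{Attaching the circles}\

Call the $6k+2$ circles $X_0^j$ and $X_i^j,U_i^j,Y_i^j$, for $1\leq i\leq k$, the \emph{principal} circles. We label each by an element of $S$. The principal circles other than $Y_k^1$ receive the standard generators of $\Oo^{6k+1}$. Writing $[Z]$ for the label of $Z$, we define the remaining label by
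\begin{equation}\label{eq:marker}
\big([Y_k^1]-[Y_k^2]\big)-\big([X_k^1]-[X_k^2]\big)=\Delta e.
\end{equation}
These labels form a basis for the free $\Oo$--module $\V=\Oo\,\Delta e\oplus\Oo^{6k+1}$. We also set $[V_i^j]=\tau[U_i^j]$.

Join each principal circle $Z$ to $R$ by an oriented band that misses the rungs, the other bands, and the interiors of the disks. The band runs through $B_1$ to the vicinity of the base point, follows a loop in $E(R)$ with class $(1-t)^{-1}[Z]\in A_\Z(R)$, and then follows the base path of $\mu$ to $R$. Let $R'$ be the resulting knot and $F'$ the resulting surface.

\begin{lemma}\label{lem:classes}
The knot $R'$ is isotopic to $R$, and $F'$ has genus $4k$. Under the induced identification of Alexander modules, the belts of the band rungs generate $S^*$. If an end of a fixed ladder joins $Z$ to $Z'$, then its belt has class $[Z]-[Z']$, up to a factor $\pm t^r$.
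\end{lemma}

\begin{proof}
The surface $F'$ is made from three disks, $4k$ annuli, and $2k+(6k+2)$ bands. Thus $\chi(F')=1-8k$.

Let $D\subset S^3$ be the union of the bands and the disks in $B_1$. Each component of $D$ is a disk meeting $R$ in an arc of its boundary, and $R'$ is obtained by pushing these arcs across $D$. This isotopy is supported away from the band rungs. It follows that $R'$ is a knot isotopic to $R$, and that $F'$ is connected of genus $4k$.

Let $\mu_Z$ be a meridian of $R'$ at a point of the circle $Z$, based along a path in $B_1\setminus D$. Undoing the isotopy slides $\mu_Z$ along $D$ to a meridian of $R$. Since $B_1$ is a ball disjoint from $R$, the result depends neither on the point nor on the path. If $Z$ is principal, then $[\mu_Z]=[Z]$ by the first formula in \eqref{eq:conj}. By the choice of $\delta_i$, we have $\mu_{V_i^j}=\mu\,\mu_{U_i^j}\,\mu^{-1}$, so the second formula gives the same conclusion for $Z=V_i^j$. Finally, the belt of a standard rung joining $Z$ to $Z'$ is freely homotopic to $(\mu_Z\mu_{Z'}^{-1})^{\pm1}$.
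\end{proof}

\subsection{The knots $K_k$}\

Let $N$ be the least integer greater than $C_0\,c(R)+16k$, where $C_0$ is the constant of Theorem \ref{thm:rho}. Assign the first $20k+6$ primes $p\geq5$ bijectively to the $8k$ fixed ladders and the $12k+6$ band rungs. Into each, tie the connected sum of $N$ copies of the corresponding knot $J_p$. This turns $R'$ into a knot, which we call $K_k$. We identify $A_\Z(K_k)$ with $A_\Z(R)$.

\begin{proposition}\label{prop:upper}
We have $g_4(K_k)\leq4k$ and $c(K_k)=O(k^5)$.
\end{proposition}

\begin{proof}
The knot $R$ remains slice after knots are tied into its band rungs, so we may carry out the construction of $F'$ with those knots in place. The first claim then follows from Lemmas \ref{lem:tie} and \ref{lem:classes}.

For the second, we count the edges in a polygonal model of $R'$ and its rungs. The knot $R$ needs $O(k)$ edges. The ball $B_1$ contains $2k$ affine copies of the pattern, nested to depth $k$. A path can leave the nest using a bounded number of segments at each level. Each class $(1-t)^{-1}[Z]$ is a sum of at most four elements, each drawn from a fixed finite list in a single summand of $R$. Thus the arcs $\delta_i$ and the cores of the remaining bands may be chosen to be disjoint paths with $O(k)$ segments each. Thickening them gives a model with $O(k^2)$ edges, and hence a diagram with $O(k^4)$ crossings. We may arrange that the two strands of each rung run side by side for a short distance in this diagram.

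Tying in a knot $J$ now adds $O(c(J))$ crossings. There are $O(k)$ rungs, $N=O(k)$, and the primes are $O(k\log k)$. The total is $O(k^4\log^2k)$, which is $O(k^5)$.
\end{proof}

\section{Alexander modules of minimal genus surfaces}\label{sec:module}

Throughout this section, $F$ is an arbitrary slice surface for $K_k$ of genus $g\leq4k$, and $\iota\colon A(K_k)\to A(F)$ is induced by inclusion. We first show that $F$ behaves algebraically as though it contained the ladders.

\begin{proposition}\label{prop:parallel}
If $\eta$ and $\eta'$ are the belts of the initial and terminal ends of a fixed ladder, then $\iota(\eta')\in\Lambda\,\iota(\eta)$. In addition, $\iota(S^*)=0$.
\end{proposition}

\begin{proof}
To treat both claims together, we also allow $\eta'$ to be the belt of a band rung, in which case we set $\eta=0$. Let $p$ be the prime assigned to the ladder or rung, and suppose that $\iota(\eta')\notin\Lambda\,\iota(\eta)$.

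Let $H$ be the image of $A_\Z(F)$ in the $\Delta$--primary summand of $A(F)/\Lambda\,\iota(\eta)$. Since $\Delta^2\eta'=0$, the class of $\eta'$ in $H$ is nonzero. Moreover, $H$ is torsion-free over $\Z$ and finitely generated over some $\Lambda_\Z/(\Delta^r)$, so it is a free abelian group of finite rank. Choose $s$ with $\eta'\notin p^sH$, and let
\[Q=H/(p^sH+p\Lambda_\Z\,\eta').\]
This is a finite $p$--group. If $\eta'$ vanished in $Q$, then modulo $p^sH$ we would have $\eta'=pf\eta'=(pf)^s\eta'=0$ for some $f\in\Lambda_\Z$. Hence $\eta'$ has order exactly $p$ in $Q$, while $\eta$ is trivial.

Apply Theorem \ref{thm:rho}(4) to the induced map $\psi\colon\pi_1(M_{K_k})\to Q\rtimes\Z$. Every belt has $p$--power order in $Q$. By Lemma \ref{lem:primes}, the rungs assigned to other primes contribute zero. The rung with belt $\eta$, if there is one, also contributes zero. The rung with belt $\eta'$ contributes $\pm N\rho_p(J_p)$. By Lemma \ref{lem:rhobound} and Theorem \ref{thm:rho}(3),
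\[N\leq|\rho(M_{K_k},\psi)|+|\rho(M_R,\psi_0)|\leq16k+C_0\,c(R),\]
contrary to the choice of $N$.
\end{proof}

Next, we show that most of $\V$ survives. Its image spans an $\F$--vector space $\overline\V\subset A(F)$.

\begin{lemma}\label{lem:dimension}
We have $\dim_\F\overline\V\geq6k+2-g$.
\end{lemma}

\begin{proof}
In this proof, we tensor $S$, $S^*$, and $\V$ with $\Q$. By Proposition \ref{prop:parallel}, the kernel $P$ of $\iota$ has the form $P_0\oplus S^*$, with $P_0\subset S$. The Blanchfield form vanishes on $S$ and on $S^*$ and pairs them nonsingularly. Thus $P\cap P^\perp=S^*\cap P_0^\perp$, and
\[P/(P\cap P^\perp)\cong P_0\oplus\overline{\operatorname{Hom}}_\Lambda(P_0,\Q(t)/\Lambda).\]
The two summands are $\Delta$--primary and have the same number of cyclic factors. By Lemma \ref{lem:blanchfield}, $P_0$ can be generated by $g$ elements. Since $\Lambda$ is a principal ideal domain, the same holds for $P_0\cap\V$. Therefore $\dim_\F(P_0\cap\V)\leq g$, while $\dim_\F\V=6k+2$.
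\end{proof}

\begin{repmodule}
Let $F$ be a slice surface of genus $g\leq 4k$ for $K_k$, and let $I$ be the image of $A_\Z(K_k)$ in $A(F)$. Then $g=4k$, and $0\neq \Delta I\subset \ell_{2^k-1}\,I$.
\end{repmodule}

\begin{proof}
Let $x_i^j,u_i^j,y_i^j\in\overline\V$ be the images of the labels of $X_i^j,U_i^j,Y_i^j$. By \eqref{eq:ends}, Lemma \ref{lem:classes}, and Proposition \ref{prop:parallel}, for $1\leq i\leq k$ and $j,l\in\{1,2\}$ there are scalars $a_i^{jl},b_i^{jl}\in\F$ such that
\begin{align}
u_i^j-y_{i-1}^l&=a_i^{jl}\,(x_i^j-x_{i-1}^l),\label{eq:first}\\
y_i^j-y_{i-1}^l&=b_i^{jl}\,(\tau u_i^j-x_{i-1}^l).\label{eq:second}
\end{align}
Recall that $y_0^j=x_0^j$. By induction, $u_i^j$ and $y_i^j$ lie in the span of $x_i^j$ and the vectors $x_h^l$ with $h<i$. Hence the $2k+2$ vectors $x_i^j$, $0\leq i\leq k$, span $\overline\V$. Lemma \ref{lem:dimension} now shows that $g=4k$ and that these vectors form a basis.

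We claim that
\begin{equation}\label{eq:ratio}
y_i^1-y_i^2=\lambda_i\,(x_i^1-x_i^2),\qquad\text{where }\lambda_i=\tau^{2^i-1}.
\end{equation}
This holds for $i=0$; suppose that it holds for $i-1$. In \eqref{eq:first}, $a_i^{jl}$ is the coefficient of $x_i^j$ in $u_i^j$, so it does not depend on $l$. Subtracting the equations for $l=1$ and $l=2$ shows that $a_i^{jl}=\lambda_{i-1}$. In \eqref{eq:second}, the coefficient of $x_i^j$ in $y_i^j$ is $b_i^{jl}\tau\lambda_{i-1}$. So $b_i^{jl}$ does not depend on $l$ either, and the same subtraction gives $b_i^{jl}=\lambda_{i-1}$. Finally, subtracting the equations for $j=1$ and $j=2$ yields
\[y_i^1-y_i^2=\tau\lambda_{i-1}(u_i^1-u_i^2)=\tau\lambda_{i-1}^2(x_i^1-x_i^2),\]
which proves \eqref{eq:ratio}.

Let $m=2^k-1$. Since $m$ is odd, $\ell_m=\varphi^m-\varphi^{-m}$, and so $\tau^m-1=\ell_m\varphi^m$. By \eqref{eq:marker} and \eqref{eq:ratio},
\[\Delta\,\iota(e)=\ell_m\,\varphi^m(x_k^1-x_k^2).\]
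This element is nonzero, and it lies in $\ell_mI$ because $\varphi\in\Oo$. By \eqref{eq:split} and the vanishing of $\iota(S^*)$, it generates $\Delta I$ over $\Lambda_\Z$.
\end{proof}

\section{Lower bounds on the size of surfaces}\label{sec:size}

It remains to show that a small Wirtinger presentation cannot produce so large a divisor. Some care is needed, since $A(F)$ may be much larger than the image of $A(K)$.

\begin{lemma}\label{lem:height}
Let $F$ be a slice surface for a knot $K$, with $w(F)=n<\infty$, and let $I$ be the image of $A_\Z(K)$ in $A(F)$. Suppose that $\Delta^2I=0$ and $0\neq\Delta I\subset\ell I$ for a positive integer $\ell$. Then $\ell\leq12^{n^2}$.
\end{lemma}

\begin{proof}
Choose a presentation realizing $w(F)$, ordered so that $\mu_1,\dots,\mu_q$ generate the image of the knot group. Let $\xi_i\in A_\Z(F)$ be the class of $\mu_i\mu_1^{-1}$, so that $\xi_1=0$. The module $A_\Z(F)$ is presented by generators $\xi_2,\dots,\xi_n$ and relators of the form
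\begin{equation}\label{eq:relator}
\xi_l-\xi_j-t(\xi_i-\xi_j).
\end{equation}
The images of $\xi_2,\dots,\xi_q$ generate $I$. For one of these generators $\xi$, the class $\Delta\xi$ is therefore nonzero in $A(F)$, and it agrees there with $\ell\zeta$ for some $\zeta\in A_\Z(F)$.

Some maximal minor of the presentation is a nonzero polynomial of degree at most $n-1$, and it annihilates $A(F)$. Set $r=\lfloor n/2\rfloor$. Then $\Delta^r$ annihilates the $\Delta$--primary summand of $A(F)$, which consequently injects into $A(F)/\Delta^rA(F)$. This summand contains $I$. Hence $\Delta\xi$ has infinite order in the abelian group $H=A_\Z(F)/\Delta^rA_\Z(F)$, and in particular $r\geq2$.

The elements $t^a\Delta^b$, with $a\in\{0,1\}$ and $0\leq b<r$, form a $\Z$--basis of $\Lambda_\Z/(\Delta^r)$. Thus $H$ has a presentation with at most $n^2$ generators $t^a\Delta^b\xi_i$, one of which is $\Delta\xi$. Its relators are the products of \eqref{eq:relator} with the $t^a\Delta^b$. Since $t^2=\Delta+3t-1$, the absolute values of the coefficients of each relator sum to at most $12$. Every minor of the relation matrix therefore has absolute value at most $12^{n^2}$.

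By Cramer's rule, the rational null space of this matrix is spanned by integer vectors whose nonzero entries are minors, up to sign. One of them defines a homomorphism $f\colon H\to\Z$ with
\[0<|f(\Delta\xi)|\leq12^{n^2}.\]
Since $\Delta\xi-\ell\zeta$ is $\Z$--torsion, $f(\Delta\xi)=\ell f(\zeta)$, and the lemma follows.
\end{proof}

\begin{repmain}
There are knots $K_k$, $k\geq1$, with $c(K_k)=O(k^5)$ and $g_4(K_k)=g_4^{\rm top}(K_k)=4k$, such that every slice surface $F$ of genus $4k$ for $K_k$ satisfies $w(F)\geq 2^{k/2-2}$.
\end{repmain}

\begin{proof}
Proposition \ref{prop:upper} bounds the crossing number and gives $g_4(K_k)\leq4k$, while Theorem \ref{thm:module} gives $g_4^{\rm top}(K_k)\geq4k$.

Let $F$ have genus $4k$. We may assume that $k\geq2$ and that $n=w(F)$ is finite. For odd $m\geq1$, we have $\ell_m=\varphi^m-\varphi^{-m}\geq\varphi^{m-1}$. By Theorem \ref{thm:module} and Lemma \ref{lem:height},
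\[\varphi^{2^k-2}\leq\ell_{2^k-1}\leq12^{n^2}<\varphi^{6n^2}.\]
Hence $n^2>(2^k-2)/6\geq2^k/12$, and so $n\geq2^{k/2-2}$.
\end{proof}

Corollary \ref{cor:main} follows at once from Theorem \ref{thm:main} and Lemma \ref{lem:diagrams}.

\end{document}
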